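\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bp}{\mathbb P}
\newcommand{\bc}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Codimension of the Locus of Forms of High Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A special form may need more summands in a Waring decomposition than a general
one. How rare are such forms? In two variables they are dense in a hypersurface,
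and in more variables the known general bound says only that their codimension
is at least one. We show that in any fixed number of variables greater than two,
and in all large degrees, their codimension is at least a fixed positive
fraction of the dimension of the space of forms. This is the largest possible
order of growth. The same holds for high re-embeddings of any projective variety
of dimension at least two. As an application we determine, in large degree,
exactly when every linear form occurs in some minimal decomposition of a general
form.
\end{abstract}

\maketitle

\section{Introduction}

Our ground field is $\bc$. Let $V$ be a vector space of dimension $N$, let
$X\subset\bp(V)$ be an irreducible nondegenerate projective variety of dimension
$n$, and let $\hat X\subset V$ be its affine cone. The {\em rank} of $F\in V$ is
the least $r$ such that $F$ is a sum of $r$ vectors of $\hat X$. If $X$ is the
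$d$-th Veronese embedding of $\bp^n$, then $V$ is the space of forms of degree
$d$ in $n+1$ variables and the rank is the Waring rank. Put
\[
W_r=\overline{\{[F]\in\bp(V) : F \text{ has rank } r\}}.
\]
Let $g$ be the rank of a general vector and $r_{\max}$ the largest rank. For
$r\le g$ the locus $W_r$ is the secant variety $\sigma_r(X)$, and for Veronese
varieties its dimension was found by Alexander and Hirschowitz \cite{AH1}. One
always has $r_{\max}\le 2g$ \cite{BT}. The basic facts about the loci with $r>g$
are due to Buczy\'nski, Han, Mella and Teitler:

\begin{lem}\label{lem:known}
We have $W_{r_{\max}}\subset\dots\subset W_{g+1}$. For $1\le i\le r_{\max}-g$,
\[
\codim W_{g+i}\ge 2i-1 \qquad\text{and}\qquad \sigma_i(X)\subset W_{r_{\max}-i}.
\]
\end{lem}
\begin{proof}
See \cite{BHMT}, section 3.
\end{proof}

Thus $W_{g+1}$ is the closure of the set of all points of greater than generic
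rank. The problem of finding its dimension is raised in the introduction of
\cite{BHMT}. Lemma \ref{lem:known} says only that $W_{g+1}\ne\bp(V)$, and for
binary forms of degree at least three $W_{g+1}$ really is a hypersurface. Further
examples are studied in \cite{BHMT} and \cite{BBV}, but we know of no better
bound for forms of large degree in three or more variables.

We show that binary forms are very misleading here. For every $n\ge2$ there is a
constant $c(n)$ such that, for forms of large degree $d$ in $n+1$ variables,
\begin{equation}\label{eq:main}
\codim W_{g+1}>\frac1{c(n)}\binom{n+d}{n}.
\end{equation}
So whenever $W_{g+1}$ is nonempty, its codimension has order exactly $d^n$. For
ternary forms both its dimension and its codimension have order $d^2$. We do not
compute the exact dimension, and we do not decide when $W_{g+1}$ is nonempty for
$n\ge3$.

In section 2 we reduce \eqref{eq:main} to a statement about the large subsets of
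a general set of $g$ points. Every sum supported exactly on such a subset should
have a whole neighborhood consisting of vectors of rank at most $g$.

In section 3 we prove the main result, Theorem \ref{thm:main}. It applies to high
re-embeddings of any variety of dimension at least two, and it allows some
summands to be prescribed. We let the points collide in many small clusters, and
each cluster makes up for one missing point. Splitting a secant problem into
independent blocks is in the spirit of Draisma's tropical method \cite{Dr}. We
then give an application to the Waring loci of Carlini, Catalisano and Oneto
\cite{CCO}.

Sections 4 and 5 construct the cluster. It is a tangential projection of a
Veronese variety to $\bp^n$ which takes {\em every} value at some unramified
point. Such projections were studied by Mella \cite{Me}, and by Galuppi and Mella
\cite{GM} using collisions of double points, in order to decide when they are
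birational. Section 4 contains the interpolation result that we need. In section
5 we use line bundles on curves to create unassigned base points, and we obtain
surjectivity by deforming these base points away.

\section{A Reduction to Subsets}

Let $X$ be an irreducible projective variety of dimension $n$ and $L$ an ample
line bundle. We take $d$ large and embed $X$ in $\bp(V)$, where
$V=H^0(X,L^d)^*$ and $N=\dim V$. For a finite set $Z$ of smooth points, $\mu Z$
denotes the union of the fat points of multiplicity $\mu$ supported on $Z$. For a
finite subscheme $\Gamma$, let $\langle\Gamma\rangle\subset V$ be the annihilator
of the sections vanishing on $\Gamma$. Thus $\langle 2z\rangle$ is the tangent
space to $\hat X$ at any nonzero vector over $z$. We will use the following
theorem of Alexander and Hirschowitz.

\begin{thm}[\cite{AH2}, Theorem 1.1]\label{thm:AH}
Given $X$, $L$ and $\mu$, there is a $d_0$ such that for $d\ge d_0$ and every
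general union $\Gamma$ of fat points of multiplicities at most $\mu$, the map
$H^0(X,L^d)\to H^0(\Gamma,L^d|_\Gamma)$ has maximal rank.
\end{thm}

Fix a finite set $Y\subset X$, possibly empty, and an integer $m\ge1$. Let
\[
\Sigma=\langle Y\rangle+\underbrace{\hat X+\dots+\hat X}_{m}
\]
be the set of actual sums, with no closure taken. Let $B=B(Y,m)$ be the Zariski
closure of $V\setminus\Sigma$. Since $\Sigma$ is constructible, a vector lies
outside $B$ if and only if it is an interior point of $\Sigma$ in the classical
topology. Note that $W_{g+1}\subset\bp(B(\emptyset,g))$.

\begin{defn}
A tuple $Z=(z_1,\dots,z_r)$ of points of $X$ is {\em interior} if
$u_1+\dots+u_r\notin B$ for every choice of nonzero vectors $u_i\in\hat X$ over
the $z_i$.
\end{defn}

\begin{lem}\label{lem:subsets}
Let $0\le J<m$. Suppose that for each $j$ with $0\le j\le J$, the interior tuples
in $X^{m-j}$ include a nonempty classically open set. Then every component of $B$
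has codimension at least $J+1$ in $V$.
\end{lem}

\begin{proof}
The tuples that are not interior form a constructible subset of $X^{m-j}$. It
misses a nonempty classically open set, so it is not Zariski dense. Hence if
$z_1,\dots,z_m$ are general, then every subset of at least $m-J$ of these points
is interior.

Choose nonzero vectors $u_i$ over the $z_i$ and define $\psi:\bc^m\to V$ by
$\psi(\lambda)=\sum\lambda_iu_i$. Every element of $\psi^{-1}(B)$ has at least
$J+1$ zero coordinates, so $\dim\psi^{-1}(B)\le m-J-1$. A component $B'$ of $B$
is a closed cone, so $\psi^{-1}(B')$ contains the origin. It therefore has
dimension at least $m-\codim B'$, and the lemma follows.
\end{proof}

\section{The Codimension Theorem}

\begin{thm}\label{thm:main}
For every $n\ge2$ there is an integer $c=c(n)$ with the following property. Let
$X$ be an irreducible projective variety of dimension $n$, let $L$ be ample, and
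let $d\ge d_0(X,L)$. Let $Y$ consist of $k$ general points of $X$, with
$0\le k<N$, and put $m=\lceil (N-k)/(n+1)\rceil$. Then every component of
$B(Y,m)$ has codimension greater than $(N-k)/c$.

In particular $g=\lceil N/(n+1)\rceil$, and every component of $W_{g+1}$ has
codimension greater than $N/c$.
\end{thm}

The constant comes from the following local model, whose construction is
postponed to section 5.

\begin{prop}\label{prop:model}
Let $n\ge2$. There are integers $e$ and $q\ge2$ with $\binom{n+e}{n}=(n+1)q$, and
a set $Z^*\subset\bc^n$ of $q-1$ points, with the following properties.
\begin{itemize}
\item[(a)] The polynomials of degree at most $e$ that vanish doubly on $Z^*$ form
a space of dimension $n+1$. Let $p=(p_0,\dots,p_n)$ be a basis.
\item[(b)] Every point of $\bp^n$ equals $[p(x)]$ for some $x\in\bc^n$ such that
$p(x)\neq0$ and $[p]$ is locally biholomorphic at $x$.
\end{itemize}
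\end{prop}

Fix these data, and put $c=(n+1)q$ and $T=\bc^{n+1}$. Write $\iota_i$ for the
inclusion of the $i$-th summand in a direct sum. By (b), every vector of $T^j$
has the form $\sum_{i=1}^j\lambda_i\,\iota_ip(x_i)$. We first check that this
survives a small perturbation. Some care is needed, because the $\lambda_i$ may
be zero or of very different sizes.

\begin{lem}\label{lem:perturb}
For every $j\ge1$ there are an open ball $\Omega\subset\bc^n$ and a $\delta>0$
with the following property. Let $\pi:V\to T^j$ be a linear surjection, and let
$\varphi_1,\dots,\varphi_j:\Omega\to V$ be holomorphic maps with
\begin{equation}\label{eq:close}
\sup_{x\in\Omega}|\pi\varphi_i(x)-\iota_ip(x)|<\delta\qquad(1\le i\le j).
\end{equation}
Let $\rho:(V,0)\to(T^j,0)$ be a holomorphic germ with differential $\pi$. Then
for every sufficiently small $G\in V$ there are $\lambda_i\in\bc$ and
$x_i\in\Omega$ such that
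\[
\sum_i\lambda_i\varphi_i(x_i)=O(|G|)\qquad\text{and}\qquad
\rho\Bigl(G-\sum_i\lambda_i\varphi_i(x_i)\Bigr)=0 .
\]
\end{lem}

\begin{proof}
We use the Euclidean norm on $T$ and the norm $|v|=\max|v_i|$ on $T^j$. By
Proposition \ref{prop:model}(b), $\bp^n$ has a finite open cover by sets $U_a$ on
which $[p]$ has a holomorphic right inverse $\xi_a$. We regard $\xi_a$ as a
function on the cone over $U_a$, and we define $\lambda_a$ there by
$\lambda_a(v)\,p(\xi_a(v))=v$. Choose an open cover $\{U_a'\}$ of $\bp^n$ and
smooth functions $\chi_a$, with compact support in $U_a$, such that $\chi_a=1$ on
$U_a'$. Let $\Omega$ contain all the compact sets
$\xi_a(\operatorname{supp}\chi_a)$.

By compactness there is an $\eta>0$ such that, for every $v\neq0$ in $T$, the
closed ball of radius $\eta|v|$ about $v$ lies in the cone over some $U'_a$. Fix
$\varepsilon$ with
\[
0<\varepsilon\le\tfrac12,\qquad 4\varepsilon j(1+4\varepsilon)^j\le\eta .
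\]

Let $\tau$ be a linear right inverse of $\pi$. Define $s_{i,a}:T\to V$ by
$s_{i,a}(0)=0$ and
\[
s_{i,a}(v)=\chi_a(v)\lambda_a(v)\,\varphi_i(\xi_a(v))+(1-\chi_a(v))\,\tau\iota_iv .
\]
This map is homogeneous of degree one and smooth away from $0$, so it is
Lipschitz. Moreover
\[
\pi s_{i,a}(v)-\iota_iv=\chi_a(v)\lambda_a(v)\,(\pi\varphi_i-\iota_ip)(\xi_a(v)).
\]
By the Cauchy estimates the right side has Lipschitz constant at most
$\kappa\delta$, where $\kappa$ depends only on $\xi_a$, $\lambda_a$, $\chi_a$ and
$\Omega$. We choose $\delta$ so that $j\kappa\delta\le\varepsilon/2$.

For a choice of charts $\alpha=(a_1,\dots,a_j)$ put
\[
\Psi_\alpha(v)=v+\rho\Bigl(G-\sum_i s_{i,a_i}(v_i)\Bigr),\qquad v\in T^j .
\]
The differential of $\rho-\pi$ vanishes at $0$. Hence there is a ball about $0$
in $T^j$ on which every $\Psi_\alpha$ is $\varepsilon$-Lipschitz for all small
$G$. Since $\Psi_\alpha(0)=\rho(G)$, for small $G$ each $\Psi_\alpha$ maps this
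ball to itself. It then has a unique fixed point $v^\alpha$ there, and
$|v^\alpha|\le2|\rho(G)|$.

Suppose that $\alpha$ and $\beta$ differ only in the $i$-th place. Then
$\Psi_\alpha$ and $\Psi_\beta$ agree where $v_i=0$, so
$|\Psi_\alpha(v)-\Psi_\beta(v)|\le2\varepsilon|v_i|$. It follows that
$|v^\alpha-v^\beta|\le2\varepsilon|v_i^\alpha|+\varepsilon|v^\alpha-v^\beta|$,
whence
\begin{equation}\label{eq:switch}
|v^\alpha-v^\beta|\le4\varepsilon|v^\alpha_i| .
\end{equation}

We now start from any $\alpha$ and treat its places one at a time. At step $l$,
choose an untreated place $i$ for which $\mu_l=|v^\alpha_i|$ is largest. If
$\mu_l=0$, stop. Otherwise replace $a_i$ by an index $a$ such that the cone over
$U'_a$ contains the closed ball of radius $\eta\mu_l$ about the current
$v_i^\alpha$. By \eqref{eq:switch} this moves the fixed point by at most
$4\varepsilon\mu_l$, so $\mu_{l+1}\le(1+4\varepsilon)\mu_l$. Thus step $l$ and
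all later steps together move the fixed point by at most
$4\varepsilon j(1+4\varepsilon)^j\mu_l\le\eta\mu_l$.

For the final $\alpha$, therefore, each $v_i^\alpha$ is zero or lies in the cone
over $U'_{a_i}$. In either case $s_{i,a_i}(v_i^\alpha)$ has the form
$\lambda_i\varphi_i(x_i)$. The equation $\Psi_\alpha(v^\alpha)=v^\alpha$ is now
the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d$ so large that $L^d$ is very ample and Theorem \ref{thm:AH} holds with
$\mu=e+1$. Put $J=\lfloor(N-k)/c\rfloor$, so that $Jq\le m$ and $J<m$. We verify
the hypothesis of Lemma \ref{lem:subsets} for each $j$ with $0\le j\le J$.

Let $Q=\{Q_1,\dots,Q_j\}$ and $Z_0$ be general sets of $j$ and $m-jq$ points. The
scheme $(e+1)Q$ has length $jc\le N$, and $Y\cup2Z_0\cup(e+1)Q$ has length
$k+(n+1)m\ge N$. By Theorem \ref{thm:AH},
\[
\dim\langle(e+1)Q\rangle=jc,\qquad
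\langle Y\rangle+\langle2Z_0\rangle+\langle(e+1)Q\rangle=V .
\]
There are finitely many values of $j$, so one general $Y$ serves for all of them.
If $j=0$, the addition map $\langle Y\rangle\times\hat X^m\to V$ is a submersion
at every tuple of nonzero vectors over $Z_0$. Thus a general $Z_0$ is interior.
From now on let $j\ge1$, and choose a subspace
\[
K\subset\langle Y\rangle+\langle2Z_0\rangle\qquad\text{with}\qquad
V=K\oplus\langle(e+1)Q\rangle .
\]

Choose local coordinates centered at $Q_i$ and a local trivialization of $L^d$.
Evaluation of sections gives a holomorphic map
$\nu_i(x)=\sum_\gamma x^\gamma\nu_{i,\gamma}$ from a neighborhood of $0$ in
$\bc^n$ to $\hat X$. The $\nu_{i,\gamma}$ with $1\le i\le j$ and $|\gamma|\le e$
form a basis of $\langle(e+1)Q\rangle$. For small $t\neq0$ let $Z_t$ consist of
$Z_0$ together with the points having coordinates $tz$, $z\in Z^*$, near each
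$Q_i$. It has $m-jq+j(q-1)=m-j$ points.

\begin{clm}\label{clm:limit}
There are linear surjections $\pi_t:V\to T^j$ such that
$\ker\pi_t\subset\langle Y\rangle+\langle2Z_t\rangle$ and
$\pi_t\nu_i(tx)\to\iota_ip(x)$, locally uniformly in $x\in\bc^n$, as $t\to0$.
\end{clm}

\begin{proof}
Let $E$ be the dual of the space of polynomials of degree at most $e$, with basis
$\{\theta_\gamma\}$ dual to the monomials. Then
$\theta(x)=\sum_{|\gamma|\le e}x^\gamma\theta_\gamma$ is evaluation at $x$.
Define $A_t:V\to E^j$ to be zero on $K$ and to send $\nu_{i,\gamma}$ to
$t^{-|\gamma|}\iota_i\theta_\gamma$ for $|\gamma|\le e$. Its norm is
$O(|t|^{-e})$, while the terms of $\nu_i(tx)$ with $|\gamma|>e$ add up to
$O(|t|^{e+1})$. Hence $A_t\nu_i(tx)\to\iota_i\theta(x)$ locally uniformly,
together with derivatives in $x$.

Let $P:E\to T$ be the surjection with $P\theta(x)=p(x)$. By Proposition
\ref{prop:model}(a), the values and first partial derivatives of $\theta$ at the
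points of $Z^*$ form a basis of $\ker P$. So the values and first partial
derivatives of the maps $x\mapsto A_t\nu_i(tx)$ at the points of $Z^*$ converge
to a basis of $\ker P^{\oplus j}$. Their span is therefore the kernel of a
surjection $P_t:E^j\to T^j$, which we can choose with $P_t\to P^{\oplus j}$. Put
$\pi_t=P_tA_t$.
\end{proof}

Take $\Omega$ and $\delta$ from Lemma \ref{lem:perturb}. Fix $t$ so small that
\eqref{eq:close} holds for $\pi_t$ and $\varphi_i(x)=\nu_i(tx)$. Let
$Z\in X^{m-j}$ be any tuple close enough to $Z_t$. The space
$\langle Y\rangle+\langle2Z\rangle$ is spanned by vectors that vary continuously
with $Z$, so it contains a subspace close to $\ker\pi_t$ and of the same
dimension. Hence there is a surjection $\pi:V\to T^j$ that satisfies
\eqref{eq:close} and has $\ker\pi\subset\langle Y\rangle+\langle2Z\rangle$. We
show that $Z$ is interior.

Let $F=\sum u_z$, where the $u_z$ are nonzero vectors over the points of $Z$. At
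$(0,(u_z))$ the differential of the addition map
$\langle Y\rangle\times\hat X^{m-j}\to V$ has image
$\langle Y\rangle+\langle2Z\rangle$. Restrict this map to a submanifold whose
tangent space maps isomorphically onto $\ker\pi$. Its image is the germ at $F$ of
a submanifold $M\subset V$ with tangent space $\ker\pi$. We can write
$M=\{F+G:\rho(G)=0\}$, where $\rho$ is a holomorphic germ with differential
$\pi$.

By Lemma \ref{lem:perturb}, every vector near $F$ is the sum of a vector of $M$
and $j$ vectors of $\hat X$. Every vector of $M$ is the sum of a vector of
$\langle Y\rangle$ and $m-j$ vectors of $\hat X$. So $F$ is an interior point of
$\Sigma$, and $Z$ is interior.

Lemma \ref{lem:subsets} now gives $\codim B\ge J+1>(N-k)/c$. For $k=0$ this shows
that $g\le m$. A dimension count gives $g\ge m$, and the last assertion follows.
\end{proof}

\begin{rem}\label{rem:plane}
For ternary forms the fraction $1/c$ cannot be replaced by any number greater
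than $1/2$. Here $N=d^2/2+O(d)$ and $g=d^2/6+O(d)$. The monomial $xy^az^b$ with
$a,b\ge1$ has rank $(a+1)(b+1)$ \cite{CCG}, so
$r_{\max}\ge\lfloor(d+1)^2/4\rfloor$. By Lemma \ref{lem:known}, $W_{g+1}$
contains $\sigma_i(X)$ for some $i=d^2/12+O(d)$. This secant variety has
dimension $3i-1$ by \cite{AH1}. Thus for large $d$
\[
N/c(2)<\codim W_{g+1}\le N/2+O(d).
\]
\end{rem}

\begin{quest}
For ternary forms, is $\codim W_{g+1}$ asymptotic to $N/2$?
\end{quest}

The {\em forbidden locus} of a form $F$ is the set of linear forms, up to scalar,
that occur in no minimal Waring decomposition of $F$. It was conjectured in
\cite{CCO} to be nonempty for every $F$. Flavi disproved this with the form
$(x^2+y^2+z^2)^3$ (\cite{Fl}, Remark 5.33); see also \cite{HTYZ} on harmonic
polynomials in two variables. Theorem \ref{thm:main} shows that the conjecture
fails even for general forms, in any number of variables greater than two.

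\begin{cor}\label{cor:forbidden}
Fix $n\ge2$ and let $d$ be large. A general form of degree $d$ in $n+1$ variables
has empty forbidden locus if and only if $\binom{n+d}{n}\equiv1\pmod{n+1}$.
\end{cor}

The congruence holds whenever $(n+1)!$ divides $d$. For $n=2$ it says that $3$
divides $d$.

\begin{proof}
The minimal decompositions of a general form make up a variety of dimension
$(n+1)g-N$. This is at most $n$, with equality exactly when
$N\equiv1\pmod{n+1}$. If it is less than $n$, the summands cannot sweep out
$\bp^n$.

Conversely, suppose $N\equiv1\pmod{n+1}$. For $k=1$ we then have $m=g-1$. The
sets $B(\{y\},g-1)$, $y\in\bp^n$, are permuted transitively by $GL_{n+1}$. So by
Theorem \ref{thm:main} their union has codimension greater than $(N-1)/c-n$,
which is positive for large $d$. Let $F$ have rank $g$ and lie outside this
union. For every nonzero linear form $l$, the form $F$ is the sum of a multiple
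of $l^d$ and $g-1$ further $d$-th powers. That multiple is nonzero because $F$
has rank $g$.
\end{proof}

\section{Double Points and Incomplete Linear Systems}

Let $S=\bc[x_0,\dots,x_n]$. For a subspace $\Lambda\subset S_d$ and a finite set
$Z\subset\bp^n$, let $\Lambda(-2Z)$ be the space of forms in $\Lambda$ that are
singular at every point of $Z$. Let $\ell_k$ be its dimension when $Z$ consists
of $k$ general points. We need a version of the Alexander--Hirschowitz theorem in
which $\Lambda$ is not all of $S_d$.

The first step adapts the stationarity argument of \AA dlandsvik \cite{Ad} and of
Taveira Blomenhofer and Casarotti \cite{TC} to systems with no symmetry.

\begin{lem}\label{lem:window}
Let $n\ge2$, $d\ge1$ and $k\ge\binom{d+n-1}{n-1}$. For any $\Lambda\subset S_d$,
either $\ell_k=\dim\Lambda-(n+1)k$, or else $\ell_k\le n^2$ and $\ell_{k+n}=0$.
\end{lem}

\begin{proof}
For $x\in\bc^{n+1}$ and $Z=\{z_1,\dots,z_i\}$ put
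\[
A(x;z_1,\dots,z_i)=\{\nabla f(x):f\in\Lambda(-2Z)\}\subset\bc^{n+1}.
\]
For general $x$ and $Z$ this space has dimension $a_i=\ell_i-\ell_{i+1}$. The
sequence $a_i$ is nonincreasing, and $a_i=0$ only if $\ell_i=0$. If the first
alternative fails, then $a_k\le n$. So it is enough to show that $a_{i+1}<a_i$
whenever $i\ge k$ and $0<a_i\le n$.

Suppose instead that $a_{i+1}=a_i$. For general arguments, the obvious inclusions
are then equalities:
\[
A(x;z_1,\dots,z_i)=A(x;z_1,\dots,z_{i+1})=A(x;z_2,\dots,z_{i+1}).
\]
As a rational map to a Grassmannian, $A(x;z_1,\dots,z_i)$ is thus independent of
$z_1$. By symmetry it depends only on $x$, and we call it $A(x)$. Let $U$ be the
sum of the spaces $\Lambda(-2Z)$, as $Z$ runs over a sufficiently small dense
open subset of $(\bp^n)^i$. Finitely many of these spaces already span $U$. So
for general $x$ we have $\nabla f(x)\in A(x)$ for all $f\in U$.

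Consider the evaluation map $\Phi:\bc^{n+1}\to U^*$. Its differential at a
general $x$ has rank at most $n$, so it kills some $v\ne0$. By Euler's formula
$v$ is not a multiple of $x$. Choose a linear hyperplane $H$ that contains $x$
but not $v$. Then $\Phi|_H$ and $\Phi$ have the same rank at $x$, so $\Phi(H)$ is
Zariski dense in the image of $\Phi$. Hence no nonzero form in $U$ vanishes on
$H$, and $\dim U\le\binom{d+n-1}{n-1}\le i$. But $U$ contains a nonzero form
vanishing at $i$ general points, so $\dim U>i$. This is a contradiction.
\end{proof}

The few remaining values of $k$ are handled by the differential Horace method of
Alexander and Hirschowitz \cite{AH2}, which Ballico \cite{Ba} combined with
\cite{TC} in a similar way. We include the short limit computation.

\begin{prop}\label{prop:interp}
Fix $n\ge1$ and $b\ge0$. For all sufficiently large $d$ the following holds. If
$\Lambda\subset S_d$ contains $hS_{d-b}$ for some nonzero $h\in S_b$, then
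\[
\ell_k=\max\{0,\ \dim\Lambda-(n+1)k\}\qquad\text{for all }k .
\]
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=1$ holds because two independent binary
forms of the same degree have nonzero Jacobian.

Let $n\ge2$. It suffices to prove, for every $b$, that $\ell_k=0$ when
$(n+1)k\ge\dim\Lambda$. Indeed, let $k=\lfloor\dim\Lambda/(n+1)\rfloor$. For
large $d$ there is a subspace of $\Lambda$ of dimension $(n+1)k$ containing
$x_0hS_{d-b-1}$. The vanishing statement for this subspace shows that $k$ or
fewer general double points impose independent conditions on $\Lambda$.

So assume $(n+1)k\ge\dim\Lambda$. Choose coordinates such that $x_n$ does not
divide $h$. Let $H=\{x_n=0\}$, let $\bar\Lambda$ be the restriction of $\Lambda$
to $H$, and write
\[
\dim\bar\Lambda=nu+r,\qquad 0\le r<n,\qquad k'=k-u-r .
\]
Uniformly in $\Lambda$, the number $u$ is asymptotic to
$\frac1n\binom{d+n-1}{n-1}$, and $k'$ is at least a positive constant times
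$d^n$. Let $U$ and $E$ be general sets of $u$ and $r$ points of $H$, and let $Z'$
be a general set of $k'$ points of $\bp^n$. By induction $\bar\Lambda(-2U)$ has
dimension $r$. Therefore
\begin{equation}\label{eq:trace}
\text{evaluation at $E$ is injective on }\bar\Lambda(-2U).
\end{equation}

For $i=1,2$ put $\Lambda_i=\{f\in S_{d-i}:x_n^if\in\Lambda\}$. Let $\Lambda_1'$
consist of the forms in $\Lambda_1$ whose restriction to $H$ is singular on $E$.

\begin{clm}\label{clm:residual}
No nonzero form in $\Lambda_1'(-2Z')$ vanishes on $U$.
\end{clm}

\begin{proof}
We have $\dim\Lambda_1=\dim\Lambda-nu-r\le(n+1)k'+u+nr$. Since $\Lambda_1$
contains $hS_{d-1-b}$ and $h$ has no zero on $E$, the $nr$ conditions defining
$\Lambda'_1$ are independent. So $\dim\Lambda_1'\le(n+1)k'+u$, and Lemma
\ref{lem:window} gives
\[
\dim\Lambda_1'(-2Z')\le\max\{u,n^2\}=u .
\]
Next, $x_n\Lambda_2$ is the kernel of the restriction of $\Lambda_1$ to $H$.
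Because $n\ge2$, for large $d$ we get
\[
\dim\Lambda_2\le(n+1)k'+u+nr-\binom{d-b+n-2}{n-1}<(n+1)(k'-n).
\]
Lemma \ref{lem:window}, applied to $k'-n$ points, now gives $\Lambda_2(-2Z')=0$.
Hence $\Lambda_1'(-2Z')$ restricts injectively to $H$. It has dimension at most
$u$, so none of its nonzero elements vanishes at $u$ general points of $H$.
\end{proof}

Take affine coordinates $(x',y)$ in which $H=\{y=0\}$ and $E=\{(w_i,0)\}$. Put
$E_t=\{(w_i,t)\}$. If $\ell_k>0$, then for every small $t\ne0$ there is an
$f_t\in\Lambda$ of norm one that is singular on $Z'\cup U\cup E_t$. Along some
sequence $t\to0$ these forms converge to a form $f\neq0$. Write
\[
f_t=\alpha_t(x')+y\beta_t(x')+y^2\gamma_t(x',y).
\]
The vanishing of $\partial f_t/\partial y$ and of $f_t$ at $(w_i,t)$ gives
$\beta_t(w_i)=O(t)$ and $\alpha_t(w_i)=O(t^2)$. By \eqref{eq:trace}, all the
coefficients of $\alpha_t$ are $O(t^2)$. The vanishing of the other partial
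derivatives then gives $\nabla\beta_t(w_i)=O(t)$. In the limit $f=x_nf_1$, where
$f_1$ lies in $\Lambda_1'(-2Z')$ and vanishes on $U$. This contradicts Claim
\ref{clm:residual}.
\end{proof}

\section{The Local Model}

It remains to prove Proposition \ref{prop:model}. We first find a special set of
double points whose linear system has $n+1$ extra base points $R_0,\dots,R_n$.
Moving one double point then destroys these base points. After the move, a small
neighborhood of $R_a$ covers all of $\bp^n$ except a thin neighborhood of the
$a$-th coordinate hyperplane.

We will use the following fact several times. Let $\mathcal F$ be a torsion free
sheaf of rank one on an integral projective curve $C$, with $h^1(\mathcal F)>0$.
Then for all but finitely many smooth points $z$,
\begin{equation}\label{eq:drop}
h^1(\mathcal F(z))=h^1(\mathcal F)-1,\qquad h^0(\mathcal F(z))=h^0(\mathcal F).
\end{equation}
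Indeed, $H^1(\mathcal F(z))$ is dual to the space of maps
$\mathcal F\to\omega_C$ that vanish at $z$.

\begin{lem}\label{lem:curve}
Let $n\ge2$. There are an integral curve $C\subset\bp^n$ of odd degree, a line
bundle $\cN$ on $C$ with $H^1(\cN)=0$, and distinct points $R_0,\dots,R_n$ of
$C$, with ideal sheaves $\fm_a$, such that the following hold. Every section of
$\cN$ vanishes at every $R_a$. The map $H^0(\cN)\to\cN\otimes\fm_a/\fm_a^2$ is
surjective, and its kernel is spanned by a section $s_a\ne0$. Furthermore:
\begin{itemize}
\item[(i)] if $n=2$, then $C$ is smooth, $s_0=s_1$, and $s_1,s_2$ is a basis of
$H^0(\cN)$;
\item[(ii)] if $n\ge3$, then $\dim\fm_a/\fm_a^2=n$, and $s_0,\dots,s_n$ is a
basis of $H^0(\cN)$.
\end{itemize}
\end{lem}

\begin{proof}
Case 1. Let $n=2$, and let $C$ be a smooth quintic. Choose distinct collinear
points $O,R_0,R_1$ of $C$, and a point $R_2\in C$ off their line. Put
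\[
\cN=\cO_C(1)(-O+R_0+R_1+R_2).
\]
The curve has genus $6$ and $\omega_C=\cO_C(2)$. Riemann--Roch gives
$h^0(\cO_C(1)(O))=h^0(\cO_C(1)(-O))+1=3$, so the sections of $\cO_C(1)(O)$ are
the linear forms. No line contains all three $R_a$, so $H^1(\cN)=0$ by duality.
As $\deg\cN=7$, we get $h^0(\cN)=2$. The sections of $\cN$ are therefore the
linear forms vanishing at $O$, and $s_a$ is the equation of the line joining $O$
to $R_a$.

Case 2. Let $n\ge3$. Let $\tilde C\subset\bp^n$ be a smooth complete intersection
of hypersurfaces of large degree, and let $\mathcal A=\cO_{\tilde C}(1)$. Then
$h^0(\mathcal A)=n+1$ and $h^1(\mathcal A)\ge n(n+1)$. Choose general points
$r_{a,i}\in\tilde C$ for $0\le a\le n$ and $1\le i\le n$, and let $D$ be their
sum. By \eqref{eq:drop} we have $H^0(\mathcal A(D))=H^0(\mathcal A)$. For each
$a$ the points $r_{a,1},\dots,r_{a,n}$ span a hyperplane $\{s_a=0\}$. These $n+1$
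hyperplanes are general, so the $s_a$ form a basis.

For each $a$, glue $r_{a,1},\dots,r_{a,n}$ transversally into one point $R_a$. We
obtain an abstract integral projective curve $C$, which near $R_a$ is
analytically the union of the coordinate axes in $\bc^n$. Let $\cN'$ be a line
bundle on $C$ whose pullback is $\mathcal A(D)$. All sections of $\mathcal A(D)$
vanish on $D$, so they descend, and $H^0(\cN')=H^0(\mathcal A)$. The map
$H^0(\cN')\to\cN'\otimes\fm_a/\fm_a^2$ is evaluation of linear forms at
$r_{a,1},\dots,r_{a,n}$. It is therefore surjective, with kernel spanned by
$s_a$. Let $\cN$ be the twist of $\cN'$ by $h^1(\cN')$ general points. By
\eqref{eq:drop} it has the same sections, and $H^1(\cN)=0$.

Finally, embed $C$ in some $\bp^M$, $M\ge n$, by a line bundle of large odd
degree. The secant variety has dimension at most $3\le n$, the tangent lines at
smooth points sweep out a surface, and the embedded tangent spaces at the $R_a$
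have dimension $n$. So a general projection embeds $C$ in $\bp^n$ with the same
degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Fix $C$, $\cN$, $R_a$ and $s_a$ as in Lemma \ref{lem:curve}. Choose forms
$h_1,\dots,h_{n-1}\in I(C)$, of a common degree $b$, whose differentials are
independent at a general point of $C$. If $n=2$ we take $h_1$ to be the equation
of $C$.

Since $R_a$ is a base point of $\cN$ and $H^1(\cN)=0$, we have
$h^1(\fm_a\cN)=1$. By \eqref{eq:drop} there is a finite set $\Delta\subset C$,
containing the $R_a$, such that every $z\in C\setminus\Delta$ has the following
properties:
\begin{enumerate}
\item $C$ is smooth at $z$, and the $dh_i$ are independent at $z$;
\item no $s_a$ vanishes at $z$;
\item $H^1(\fm_a\cN(z))=0$ for all $a$, so no $R_a$ is a base point of $\cN(z)$.
\end{enumerate}

Let $e$ be large and congruent to $-1$ or $-2$ modulo $(n+1)!$. In both cases
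$\binom{n+e}{n}=(e+1)\cdots(e+n)/n!$ is divisible by $n+1$, and we write it as
$(n+1)q$. The two residues have opposite parities and $\deg C$ is odd. So we can
arrange that
\[
k=\tfrac12(e\deg C-\deg\cN)
\]
is an integer. The group $\operatorname{Pic}^0(C)$ is divisible, so
$\cO_C(e)\otimes\cN^{-1}$ has a square root. This square root has degree $k$ and
is very ample for large $e$. A general section of it vanishes on a reduced set
$Z_1\subset C\setminus\Delta$ of $k$ points, and
\[
\cO_C(e)(-2Z_1)\cong\cN .
\]
Put $\Lambda=S_e(-2Z_1)$.

\begin{clm}\label{clm:Z1}
We have $\dim\Lambda=(n+1)(q-k)$, and restriction $\Lambda\to H^0(\cN)$ is
surjective. Let $\Lambda'$ be its kernel. If $n=2$, the differentials of the
forms in $\Lambda'$ take arbitrary values in the conormal spaces of $C$ at
$R_0,R_1,R_2$.
\end{clm}

\begin{proof}
For large $e$ the forms of degrees $e$ and $e-b$ cut out complete linear systems
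on $C$. The degree of $\cO_C(e-b)(-Z_1)$ tends to infinity with $e$. So forms of
degree $e-b$ take arbitrary values on $Z_1$, and on $Z_1\cup\{R_0,R_1,R_2\}$ when
$n=2$. Multiplying by the $h_i$, we see that forms in $I(C)_e$ have arbitrary
conormal vectors as their differentials at these points. This gives the last
assertion.

It also shows that any lift to $S_e$ of a section of $\cO_C(e)(-2Z_1)$ can be
corrected by an element of $I(C)_e$ so as to become singular on $Z_1$. Thus
restriction is surjective. Finally, the $2k$ conditions of vanishing doubly on
$Z_1$ along $C$ are independent, because $H^1(\cN)=0$. The remaining $(n-1)k$
conditions are independent on $I(C)_e$. This gives the dimension of $\Lambda$.
\end{proof}

Since $n\ge2$, we have $q>k+1$ for large $e$. Let $Z_2$ be a general set of
$q-k-1$ points of $\bp^n$, and put $\cP=\Lambda(-2Z_2)$.

\begin{clm}\label{clm:basis}
The space $\cP$ has dimension $n+1$. Its elements vanish at each $R_a$, and their
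differentials span the cotangent space of $\bp^n$ at $R_a$. It has a basis
$f_0,\dots,f_n$ such that $f_a$ is singular at $R_a$ and restricts to $s_a$.
\end{clm}

\begin{proof}
The space $\Lambda$, and each subspace of it used below, contains
$h_1^2S_{e-2b}$. Since $b$ was fixed before $e$, Proposition \ref{prop:interp}
applies to all of them. It gives $\dim\cP=n+1$ and
$\dim\Lambda'(-2Z_2)=n+1-h^0(\cN)$. Hence $\cP\to H^0(\cN)$ is surjective. The
elements of $\cP$ vanish at $R_a$ because the sections of $\cN$ do.

If $n\ge3$, then $\cP\cong H^0(\cN)$, and $\fm_a/\fm_a^2$ is the whole cotangent
space of $\bp^n$ at $R_a$. The claim then follows from Lemma \ref{lem:curve}.

Let $n=2$, so that $\Lambda'(-2Z_2)$ is spanned by one form $f$. By Claim
\ref{clm:Z1}, the forms in $\Lambda'$ that are singular at $R_a$ make up a space
of dimension $\dim\Lambda-3=3|Z_2|$. So by Proposition \ref{prop:interp}, $f$ is
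not singular at $R_a$. Its differential spans the conormal space of $C$ there.
Together with Lemma \ref{lem:curve}, this shows that the differentials of $\cP$
span the cotangent space. It also shows that the forms in $\cP$ singular at $R_a$
are the multiples of one form $f_a$ restricting to $s_a$.

A form in $\Lambda$ that is singular at both $R_0$ and $R_1$ restricts to a
multiple of $s_0$. By Claim \ref{clm:Z1}, such forms make up a space of dimension
at most $1+(\dim\Lambda'-2)=3|Z_2|$. So no nonzero form in $\cP$ is singular at
both points, and $f_0\ne f_1$. Since $s_0=s_1$, the difference $f_0-f_1$ is a
nonzero multiple of $f$. Hence $f_0,f_1,f_2$ is a basis.
\end{proof}

We now work in an affine chart $\bc^n$ containing $Z_1$, $Z_2$ and the $R_a$.
Pick $z\in Z_1$ and a local coordinate $u$ on $C$ centered at $z$. Let $Z(t)$ be
obtained from $Z_1\cup Z_2$ by moving $z$ to the point $u=t$ of $C$. The $q-1$
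double points on $Z(0)$ impose independent conditions, so the same is true for
small $t$. Thus $S_e(-2Z(t))$ has a basis
\[
p_t=(f_{0,t},\dots,f_{n,t}),\qquad f_{a,0}=f_a,
\]
depending holomorphically on $t$. Let $\dot f_a$ be the derivative of $f_{a,t}$
at $t=0$.

\begin{clm}\label{clm:unfold}
$\dot f_a(R_a)\neq0$ for every $a$.
\end{clm}

\begin{proof}
Near $z$ we have $f_{a,t}|_C=(u-t)^2\phi(t,u)$, and $\phi(0,0)\ne0$ by property
(2). So $\dot f_a|_C$ vanishes to order exactly one at $z$. It vanishes doubly at
the other points of $Z_1$. It is therefore a section of $\cN(z)$ which is not a
section of $\cN$, and together with $H^0(\cN)$ it spans $H^0(\cN(z))$. If it
vanished at $R_a$, then $R_a$ would be a base point of $\cN(z)$. This is excluded
by property (3).
\end{proof}

Let $D_a$ be the differential of $(f_0,\dots,f_n)$ at $R_a$. By Claim
\ref{clm:basis} it is an isomorphism from $\bc^n$ onto the hyperplane
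$\{v_a=0\}$ of $\bc^{n+1}$. By Claim \ref{clm:unfold} the vector
$w_a=(\dot f_0(R_a),\dots,\dot f_n(R_a))$ is not in this hyperplane. As $t\to0$,
\[
t^{-1}p_t(R_a+t\xi)\longrightarrow w_a+D_a\xi
\]
locally uniformly in $\xi\in\bc^n$, together with derivatives. The map
$\xi\mapsto[w_a+D_a\xi]$ is an affine isomorphism from $\bc^n$ onto the chart
$\{v_a\neq0\}$ of $\bp^n$. This chart contains the compact set
\[
K_a=\{[v]:|v_a|\ge|v_i|\text{ for all }i\}.
\]
Take a ball in $\bc^n$ whose image contains $K_a$ in its interior. For small
$t\ne0$ the map $\xi\mapsto[p_t(R_a+t\xi)]$ is defined on this ball and is
$C^1$-close to the affine isomorphism. So it is locally biholomorphic there, and
its image contains $K_a$. The sets $K_0,\dots,K_n$ cover $\bp^n$. Hence
$Z^*=Z(t)$ and $p=p_t$ satisfy (a) and (b) for any sufficiently small $t\neq0$.
This proves Proposition \ref{prop:model}, and with it Theorem \ref{thm:main}.
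\end{proof}

\begin{rem}
The construction is effective. For $n=2$ we have $b=5$, and all the inequalities
needed in sections 4 and 5 hold for $e=41$. Then $k=99$ and $q=301$, so one may
take $c(2)=903$. We have not tried to make this constant small. The threshold
$d_0$ in Theorem \ref{thm:main} is inherited from Theorem \ref{thm:AH}, and we
give no explicit value for it.
\end{rem}

\begin{thebibliography}{BHMT}

\bibitem[Ad]{Ad} B. \AA dlandsvik, {\em Varieties with an extremal number of
degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988), 16--26.

\bibitem[AH1]{AH1} J. Alexander and A. Hirschowitz, {\em Polynomial interpolation
in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[AH2]{AH2} J. Alexander and A. Hirschowitz, {\em An asymptotic vanishing
theorem for generic unions of multiple points}, Invent. Math. 140 (2000),
303--325.

\bibitem[Ba]{Ba} E. Ballico, {\em On the non-defectivity of Segre--Veronese
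embeddings}, Math. Z. 308 (2024).

\bibitem[BBV]{BBV} E. Ballico, A. Bernardi and E. Ventura, {\em Strict inclusions
of high rank loci}, arXiv:1907.06203.

\bibitem[BT]{BT} G. Blekherman and Z. Teitler, {\em On maximum, typical and
generic ranks}, Math. Ann. 362 (2015), 1021--1031.

\bibitem[BHMT]{BHMT} J. Buczy\'nski, K. Han, M. Mella and Z. Teitler, {\em On the
locus of points of high rank}, Eur. J. Math. 4 (2018), 113--136.

\bibitem[CCG]{CCG} E. Carlini, M. V. Catalisano and A. V. Geramita, {\em The
solution to the Waring problem for monomials and the sum of coprime monomials},
J. Algebra 370 (2012), 5--14.

\bibitem[CCO]{CCO} E. Carlini, M. V. Catalisano and A. Oneto, {\em Waring loci
and the Strassen conjecture}, Adv. Math. 314 (2017), 630--662.

\bibitem[Dr]{Dr} J. Draisma, {\em A tropical approach to secant dimensions},
J. Pure Appl. Algebra 212 (2008), 349--363.

\bibitem[Fl]{Fl} C. Flavi, {\em Decompositions of powers of quadrics},
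arXiv:2411.03161.

\bibitem[GM]{GM} F. Galuppi and M. Mella, {\em Identifiability of homogeneous
polynomials and Cremona transformations}, J. Reine Angew. Math. 757 (2019),
279--308.

\bibitem[HTYZ]{HTYZ} H.-L. Huang, Y. Tang, Y. Ye and R. Zhu, {\em The Waring
problem of harmonic polynomials}, arXiv:2601.03560.

\bibitem[Me]{Me} M. Mella, {\em Singularities of linear systems and the Waring
problem}, Trans. Amer. Math. Soc. 358 (2006), 5523--5538.

\bibitem[TC]{TC} A. Taveira Blomenhofer and A. Casarotti, {\em Nondefectivity of
invariant secant varieties}, arXiv:2312.12335.

\end{thebibliography}

\end{document}
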